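# Momentum and frequency dependent interactions in the Gross-Pitaevskii equation for two dimensional Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross-Pitaevskii equation for a two dimensional Bose gas is usually closed with a two-body T-matrix evaluated at an energy fixed by the local density. We show that the appropriate energy also depends on the wave number and frequency of the density modulation. We find this dependence at $T=0$, through next-to-leading order in the coupling, for modulations ranging from phonons to free particles. The full one-loop correction reduces to a single integral of an algebraic function, and in the static case we evaluate it in complete elliptic integrals. The same formula gives the shift and damping of the Bogoliubov spectrum at every momentum. The known equation of state at this order, the leading gradient correction and the damping of phonons all follow as limits. We find that the gradient expansion fails at the next order, that the curvature of the phonon branch is reduced, and that the static and on-shell interactions vary in opposite directions at short wavelengths.

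## I. Introduction

Planar atomic gases can be prepared with nearly uniform density [1], and with interactions strong enough for corrections to mean-field theory to be measured [2]. Their description differs from that of three dimensional gases because the two-body T-matrix $T_{\rm 2b}(E)$ vanishes logarithmically as $E\to0$. The medium must therefore supply the energy at which two atoms collide [3]. Lee, Morgan, Davis and Burnett [4] summed the ladder diagrams with quasiparticles in the intermediate states and obtained the coupling $T_{\rm 2b}(-\mu)$, where $\mu$ is the chemical potential. This gives a Gross-Pitaevskii equation (GPE) with a logarithmic nonlinearity, of the kind proposed by Kolomeisky *et al.* [5].

For a uniform gas at rest much more is now known. The next-to-leading order equation of state [6] has been proved rigorously [7], and the order after it has been calculated [8,9].

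For a modulated gas, the analytic results of which we are aware concern long wavelengths. Andersen and Haugerud [10], following Braaten and Nieto [11], found the static correction of second order in gradients. Chung and Bhattacherjee [12] found the damping of low energy phonons. Spectral functions at finite momentum have been computed numerically with the functional renormalisation group [13]. The general one-loop theory is due to Beliaev [14], and Giorgini [15] cast it as a linear response problem. In three dimensions it has been evaluated numerically at intermediate momenta [16] and recently re-examined at small momenta [17].

In this paper we solve the two dimensional one-loop problem at arbitrary wave number and frequency. The perturbative framework is the established one [6,11,14,15]. The new step is a choice of variables in which one of the two loop integrations becomes elementary. In the static case a further symmetry turns the remaining integral into a complete elliptic integral.

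Section II defines the effective interaction, and section III derives our main result, Eqs. (17) and (18). The static interaction is treated in section IV and the excitations in section V. In section VI we incorporate the result into the GPE.

## II. The Gross-Pitaevskii equation and the effective interaction

We consider bosons of mass $m$ and mean density $n$ at $T=0$. They interact through a short-range repulsive potential with two dimensional scattering length $a$, for example hard discs of diameter $a$. A quasi-2D gas is included if all energies are small compared with the transverse level spacing, and $a$ is then the length derived in Ref. [18].

Every local GPE has the form

$$
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+\mu_h(|\psi|^2)\Big]\psi , \tag{1}
$$

where $\mu_h(\rho)$ is the chemical potential of a uniform gas of density $\rho$. To compare this with the many-body problem we apply a weak potential $\delta V\propto e^{i(\mathbf k\cdot\mathbf r-\omega t)}$ and write the response of the total density as $\delta\rho=\chi\,\delta V$. The effective interaction $g(k,\omega)$ is defined by

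$$
\chi^{-1}(k,\omega)=\frac{m}{nk^2}\Big(\omega^2-\frac{\hbar^2k^4}{4m^2}\Big)-g(k,\omega). \tag{2}
$$

This is the bosonic counterpart of the interaction kernel of time dependent density functional theory [19]. Equation (1) replaces $g(k,\omega)$ by the constant $\mu_h'(n)$.

We use the notation

$$
g=\frac{\partial\mu}{\partial n},\qquad mc^2=gn,\qquad \tilde g=\frac{mg}{\hbar^2},\qquad \kappa=\Big(\frac{\hbar k}{2mc}\Big)^2 ,
$$

where $c$ is the speed of sound. Unless dimensions are shown we set $\hbar=m=c=1$. Then $gn=1$, $\kappa=k^2/4$, and the Bogoliubov energy is $\varepsilon_k=k\sqrt{1+k^2/4}$.

When the field is measured in units of $\sqrt n$, the action in these units has an overall factor $1/\tilde g$. Each loop therefore costs one power of $\tilde g$. We work in the dilute limit $\tilde g\ll1$, at fixed $\kappa$ and $\omega$. Corrections from the range of the potential contain powers of $na^2$ and are exponentially small in $1/\tilde g$.

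## III. The effective interaction in terms of the two-body T-matrix

### A. The two-body T-matrix

At low relative energy $E$ the T-matrix is [3,18]

$$
T_{\rm 2b}(E)=\frac{4\pi\hbar^2/m}{\ln\!\big[-4\hbar^2/(e^{2\gamma}ma^2E)\big]}, \tag{3}
$$

where $\gamma$ is Euler's constant and $E$ has a small positive imaginary part. We reproduce it with a contact interaction $g_0$ and a cut-off $\Lambda$ on the relative momentum of a pair. The Lippmann-Schwinger equation gives

$$
g_0=T_{\rm 2b}(-1)+\frac{g^2}{4\pi}\ln\Lambda^2+O(g^3). \tag{4}
$$

Within a one-loop term there is no need to distinguish $g_0$, $T_{\rm 2b}(-1)$ and $g$. To the same accuracy, Eq. (3) implies

$$
T_{\rm 2b}(-e^{F})=T_{\rm 2b}(-1)+\frac{g^2}{4\pi}F .
$$

Any next-to-leading order correction can thus be expressed as a change in the collision energy.

### B. Many-body corrections

Let $\Gamma[\rho]$ be the Legendre transform, with respect to $V$, of the generating functional of density correlations. Its second derivative at $\rho=n$ is $\chi^{-1}$ for $\omega>0$. At leading order

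$$
\Gamma_0=\int dt\,d^2r\Big[\tfrac12\rho(\nabla\phi)^2-\tfrac12(\nabla\sqrt\rho)^2-\tfrac12g_0\rho^2\Big],
$$

with $\phi$ fixed by $\partial_t\rho+\nabla\cdot(\rho\nabla\phi)=0$. This gives Eq. (2) with $g(k,\omega)=g_0$.

A small change in a functional produces the same first order change in its Legendre transform. The one-loop term $\Gamma_1[\rho]$ is therefore the action of the Gaussian fluctuations about the classical solution whose density is $\rho$. Because $\rho$ is the total density, no further correction for the depletion is needed.

We write $\hat\psi=e^{i\phi}(\sqrt\rho+\hat\eta)$ and eliminate $V$ with the classical equation

$$
\partial_t\phi+\tfrac12(\nabla\phi)^2+V-\mu+g\rho=Q,\qquad Q=\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}.
$$

The fluctuations are then governed by

$$
\hat H_2=\int d^2r\Big[\tfrac12\nabla\hat\eta^\dagger\!\cdot\nabla\hat\eta+(Q+g\rho)\hat\eta^\dagger\hat\eta+\tfrac12g\rho(\hat\eta^2+\hat\eta^{\dagger2})+\nabla\phi\cdot\hat{\mathbf j}\Big], \tag{5}
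$$

where $\hat{\mathbf j}=(\hat\eta^\dagger\nabla\hat\eta-\nabla\hat\eta^\dagger\hat\eta)/2i$, and $e^{i\Gamma_1}$ is the vacuum amplitude of $\hat H_2$.

For uniform $\rho$, the ground state energy density of $\hat H_2$ is $-(g\rho)^2[\ln(\Lambda^2/g\rho)-\frac12]/8\pi$. Adding $g_0\rho^2/2$ and differentiating gives Popov's result [6],

$$
\mu=n\,T_{\rm 2b}(-e\,mc^2),\qquad g=T_{\rm 2b}(-e^2mc^2). \tag{6}
$$

The depletion in this state is $\langle\hat\eta^\dagger\hat\eta\rangle=1/4\pi$.

Now let $\rho=n(1+f)$. For a Fourier component of $f$ we have, to first order, $Q=-\kappa f$ and $\nabla\phi=\omega\mathbf kf/k^2$. The perturbation of Eq. (5) is

$$
\delta\hat H=\int d^2r\,f\Big[(1-\kappa)\hat\eta^\dagger\hat\eta+\tfrac12(\hat\eta^2+\hat\eta^{\dagger2})+\frac{\omega}{k^2}\mathbf k\cdot\hat{\mathbf j}\Big]. \tag{7}
$$

There are two contributions to $\Gamma_1$ of order $f^2$.

The first is the expectation value of the second order part of $\hat H_2$. Since $\langle\hat{\mathbf j}\rangle=0$, only $Q$ contributes. Its spatial integral is $\int(\nabla f)^2/8$ at this order, and it multiplies the depletion.

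The second is $\delta\hat H$ taken twice. The intermediate state contains two quasiparticles with momenta $\mathbf q_{1,2}=\mathbf k/2\pm\mathbf q$ and total energy $W=\varepsilon_1+\varepsilon_2$.

Writing $g(k,\omega)=g_0+\delta g$, the two contributions give

$$
n^2\delta g=\frac{\kappa}{4\pi}+\frac12\int\frac{d^2q}{(2\pi)^2}\Big[\frac{M_+^2}{\omega-W+i0}-\frac{M_-^2}{\omega+W}\Big]. \tag{8}
$$

Here $M_\pm$ is the amplitude for Eq. (7) to create the pair at frequency $\pm\omega$. Equation (8) contains all one-loop processes, including those outside the ladder approximation.

### C. The pair amplitude

We label a quasiparticle by $\theta$, where $q=2\sinh\theta$. Its energy and Bogoliubov amplitudes are

$$
\varepsilon=\sinh2\theta,\qquad u=\frac{e^{\theta}}{\sqrt{2\varepsilon}},\qquad v=-\frac{e^{-\theta}}{\sqrt{2\varepsilon}} .
$$

Substituting $\hat\eta_{\mathbf q}=u\hat b_{\mathbf q}+v\hat b^\dagger_{-\mathbf q}$ into Eq. (7) gives

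$$
M_\pm=(1-\kappa)(u_1v_2+v_1u_2)+u_1u_2+v_1v_2\pm\frac{\omega(q_1^2-q_2^2)}{2k^2}(u_1v_2-v_1u_2).
$$

We introduce the variables

$$
\theta_\pm=\theta_1\pm\theta_2,\qquad\alpha=\cosh\theta_+,\qquad\beta=\cosh\theta_-=\sqrt{1+\kappa t^2}.
$$

The last equality defines $t\ge0$, which is not to be confused with the time. We then have $W=2\beta\sinh\theta_+$ and $q_1^2-q_2^2=4\sinh\theta_+\sinh\theta_-$. Hence $M_\pm=N_\pm/\sqrt{\varepsilon_1\varepsilon_2}$, with

$$
N_\pm=\alpha+(\kappa-1)\beta\mp\omega BW,\qquad B=\frac{t^2}{4\beta}. \tag{9}
$$

### D. Reduction to a single integral

The vectors $\mathbf q_1$, $\mathbf q_2$ and $\mathbf k$ form a triangle. If its area is $\sqrt P$, then $d^2q=q_1q_2\,dq_1dq_2/\sqrt P$, counting both mirror images. Since $(q_1\pm q_2)^2=4(\alpha\mp1)(\beta\pm1)$, Heron's formula gives

$$
P=[(\alpha-1)(\beta+1)-\kappa]\,[\kappa-(\alpha+1)(\beta-1)]=\kappa t^2(\alpha_+-\alpha)(\alpha-\alpha_-), \tag{10}
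$$

where $\alpha_\pm=[\beta\pm(1-t^2)]/t^2$. The allowed region is $0<t<1$ and $\alpha_-<\alpha<\alpha_+$. Using $q_i\,dq_i=2\varepsilon_i\,d\theta_i$ and including both signs of $\theta_-$, the measure becomes

$$
\int\frac{d^2q}{(2\pi)^2}\frac{1}{\varepsilon_1\varepsilon_2}\,(\cdots)=\frac{\sqrt\kappa}{\pi^2}\int_0^1\frac{dt}{\beta}\int_{\alpha_-}^{\alpha_+}\frac{d\alpha}{\sinh\theta_+\sqrt P}\,(\cdots). \tag{11}
$$

The factor $\sinh\theta_+=\sqrt{\alpha^2-1}$ would make the $\alpha$ integral elliptic, but it cancels when the two terms of Eq. (8) are combined. To see this, set $D=\alpha+(\kappa-1)\beta-\omega^2B$. Then $N_\pm=D\pm\omega B(\pm\omega-W)$, and

$$
\frac{N_+^2}{\omega-W}-\frac{N_-^2}{\omega+W}=2W\Big[\frac{D^2}{\omega^2-W^2}-\omega^2B^2\Big]. \tag{12}
$$

The prefactor $2W$ is $4\beta\sinh\theta_+$, and the bracket is rational in $\alpha$.

Next define $s=2\alpha\beta$ and

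$$
\sigma=\sqrt{\omega^2+4\beta^2},\qquad h=2(\kappa-1)\beta^2-\tfrac12\omega^2t^2 . \tag{13}
$$

Then $\omega^2-W^2=\sigma^2-s^2$ and $D=(s+h)/2\beta$. In partial fractions, Eq. (12) equals

$$
\frac{\sinh\theta_+}{\beta}\Big[-1-\frac{\omega^2t^4}{4}+\frac{(h+\sigma)^2}{2\sigma(\sigma-s)}+\frac{(h-\sigma)^2}{2\sigma(\sigma+s)}\Big]. \tag{14}
$$

The $\alpha$ integrals run between the two roots of the quadratic $P$, so they are elementary:

$$
\int\frac{d\alpha}{\sqrt P}=\frac{\pi}{\sqrt\kappa\,t},\qquad\int\frac{d\alpha}{\sqrt P\,(\sigma\mp s)}=\frac{\pi}{\sqrt\kappa\,y_\pm},
$$

where

$$
y_\pm^2=t^2(\sigma\mp2\beta\alpha_+)(\sigma\mp2\beta\alpha_-)=\omega^2t^2+4\beta^2(2+\kappa\mp\sigma). \tag{15}
$$

The root $y_-$ is always positive. The branch of $y_+$ follows from the position of the pole $s=\sigma+i0$ relative to the range of integration:

$$
y_+=\begin{cases}i|y_+| & \text{if } y_+^2<0,\\[2pt] \mathrm{sgn}(\sigma t^2-2\beta^2)\,|y_+| & \text{if } y_+^2>0.\end{cases} \tag{16}
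$$

Only the first term of Eq. (14) leads to a divergence. With a lower limit $t_0$ it contributes

$$
-\frac1{2\pi}\int_{t_0}^1\frac{dt}{t\beta^2}=\frac1{4\pi}\big[\ln t_0^2+\ln(1+\kappa)\big]
$$

to $n^2\delta g$, as $t_0\to0$. We must relate $t_0$ to $\Lambda$. At large $q$ the integrand of Eq. (8), including the factor $\frac12$, tends to $-1/q^2$. In the same limit $t\simeq2|\cos\vartheta|/q$, where $\vartheta$ is the angle between $\mathbf q$ and $\mathbf k$. The condition $t>t_0$ therefore means $q<2|\cos\vartheta|/t_0$. The angular average of $\ln|2\cos\vartheta|$ is zero, so this is equivalent to the circular cut-off $\Lambda=1/t_0$. The divergence then cancels that in Eq. (4).

The second term of Eq. (14) requires only $\int_0^1t^3dt/\beta^2=[\kappa-\ln(1+\kappa)]/2\kappa^2$. Collecting all the terms we obtain

$$
\boxed{\;g(k,\omega)=T_{\rm 2b}(-mc^2)+\frac{g\tilde g}{4\pi}F(k,\omega)+O(g\tilde g^2)\;} \tag{17}
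$$

with

$$
\boxed{\begin{aligned}F(k,\omega)={}&\kappa+\ln(1+\kappa)-\frac{\omega^2}{4\kappa^2}\big[\kappa-\ln(1+\kappa)\big]\\&+\int_0^1\frac{dt}{\beta^2\sigma}\Big[\frac{(h+\sigma)^2}{y_+}+\frac{(h-\sigma)^2}{y_-}\Big].\end{aligned}} \tag{18}
$$

Here $\beta^2=1+\kappa t^2$, and $\sigma$, $h$ and $y_\pm$ are given by Eqs. (13), (15) and (16). In the language of Ref. [4], the atoms interact through the two-body T-matrix at the effective energy $-mc^2e^{F(k,\omega)}$. The function $F$ contains no parameter of the potential.

Two restrictions apply. At the two-quasiparticle threshold $\omega=2\varepsilon_{k/2}$ we have $y_+^2\propto t^2$ at small $t$, so $F$ has a logarithmic singularity. The expansion is not uniform in the immediate vicinity of that line. At large momentum the expansion also requires $\tilde g\ln\kappa\ll1$.

## IV. The static interaction

At $\omega=0$ we have $\sigma=2\beta$ and $y_\pm=\mp2\beta\sqrt{2+\kappa\mp2\beta}$. Equation (18) becomes

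$$
F(k,0)=\kappa+\ln(1+\kappa)-\int_0^1\frac{dt}{\beta^2}\bigg\{\frac{[1+(\kappa-1)\beta]^2}{\sqrt{2+\kappa-2\beta}}-\frac{[1-(\kappa-1)\beta]^2}{\sqrt{2+\kappa+2\beta}}\bigg\}. \tag{19}
$$

We take $\beta$ as the variable of integration and reverse its sign in the second term. With $b=\sqrt{1+\kappa}$, the integral in Eq. (19) is

$$
\frac1{\sqrt\kappa}\Big(\int_1^b+\int_{-b}^{-1}\Big)\frac{G(\beta)\,d\beta}{Y(\beta)},
$$

where

$$
G=\frac{[1+(\kappa-1)\beta]^2}{\beta},\qquad Y=\sqrt{(\beta^2-1)(2+\kappa-2\beta)} .
$$

Each of these two elliptic integrals is incomplete, but they can be joined. The map $\bar\beta=1-\kappa/(\beta-1)$ takes the interval $[b,1+\kappa/2]$ onto $[-b,-1]$. The quantity $w=Y/|\beta-1|$ satisfies $w^2=\kappa-2(\beta+\bar\beta)$, and so is unchanged by the map. The same is true of $|d\beta|/|\beta-1|$, and hence of $|d\beta|/Y$.

On the interval $[b,1+\kappa/2]$, $w$ decreases from $\sqrt\kappa$ to $0$, and

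$$
dw=(\bar\beta-\beta)\frac{d\beta}{Y},\qquad\beta\bar\beta=-\tfrac12(w^2+\kappa+2).
$$

Since $G(\bar\beta)-G(\beta)=(\bar\beta-\beta)[(\kappa-1)^2-1/\beta\bar\beta]$, it follows that

$$
\int_{-b}^{-1}\frac{G\,d\beta}{Y}=\int_b^{1+\kappa/2}\frac{G\,d\beta}{Y}-\int_0^{\sqrt\kappa}\Big[(\kappa-1)^2+\frac{2}{w^2+\kappa+2}\Big]dw .
$$

The elliptic integral now extends from $1$ to $1+\kappa/2$, which are both zeros of $Y$. Substituting $\beta=1+\frac12\kappa\sin^2\varphi$ gives

$$
\boxed{\;F(k,0)=1-\kappa+\kappa^2+\ln(1+\kappa)+\frac{2}{\sqrt{\kappa(\kappa+2)}}\arctan\sqrt{\frac{\kappa}{\kappa+2}}-J(\kappa)\;} \tag{20}
$$

where

$$
\begin{aligned}J&=\kappa^{3/2}\int_0^{\pi/2}\frac{[1+\frac12(\kappa-1)\sin^2\varphi]^2\,d\varphi}{(1+\frac12\kappa\sin^2\varphi)\sqrt{1+\frac14\kappa\sin^2\varphi}}\\&=\frac1{\sqrt\kappa}\Big[\Pi\big(-\tfrac\kappa2\big|-\tfrac\kappa4\big)+(\kappa-1)(3-\kappa)\,\mathrm K\big(-\tfrac\kappa4\big)+2(\kappa-1)^2\,\mathrm E\big(-\tfrac\kappa4\big)\Big].\end{aligned} \tag{21}
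$$

The complete elliptic integrals are written in terms of the parameter, so that $\Pi(\nu|x)=\int_0^{\pi/2}(1-\nu\sin^2\varphi)^{-1}(1-x\sin^2\varphi)^{-1/2}d\varphi$.

At small $k$ the elementary terms of Eq. (20) contain only even powers of $k$, and $J$ contains only odd powers. The expansion begins

$$
F(k,0)=2-\frac{k^2}{6}-\frac{19\pi}{512}|k|^3+O(k^4). \tag{22}
$$

The constant reproduces the compressibility in Eq. (6). The $k^2$ term multiplies the quantum pressure by $1-\tilde g/6\pi$. This agrees with Eq. (43) of Ref. [10], whose coupling, in units $\hbar=2m=1$, is $2\tilde g$. The third term is not analytic in $\mathbf k$. The local gradient expansion therefore cannot be continued beyond the order reached in Ref. [10].

For $\kappa\gg1$ it is simplest to expand the square roots in Eq. (19) in powers of $2\beta/(\kappa+2)$. With $L=\ln(2\sqrt\kappa)$, the integrals needed are

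$$
\int_0^1\frac{dt}{\beta}\simeq\frac{L}{\sqrt\kappa},\qquad\int_0^1\beta\,dt\simeq\frac{\kappa+L+\frac12}{2\sqrt\kappa},\qquad\int_0^1\beta^3dt\simeq\frac{\kappa^{3/2}}{4}.
$$

The integral in Eq. (19) is then $\kappa+5L-\frac{13}4+o(1)$. Its first term cancels the contribution of the depletion, leaving

$$
F(k,0)=-\tfrac32\ln\kappa+\tfrac{13}{4}-5\ln2+o(1). \tag{23}
$$

The static interaction thus weakens at short wavelengths. Inserting an energy of order $-\hbar^2k^2/m$ into $T_{\rm 2b}$ would predict the opposite.

## V. Excitations of the condensate

### A. Energy shift and damping at all momenta

The excitation energies are the zeros of Eq. (2). To first order in $\tilde g$ they require only the on-shell value $\Phi(\kappa)=F(k,\varepsilon_k)$.

Let $\lambda=1+2\kappa$, so that $\varepsilon_k^2=\lambda^2-1$. On shell $h=\lambda^2+\lambda-\sigma^2$, and the polynomials in Eq. (18) factorise:

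$$
h\pm\sigma=(\lambda\pm\sigma)(1+\lambda\mp\sigma),\qquad y_\pm^2=-(\lambda\pm\sigma)(1+\lambda\mp\sigma)^2 .
$$

Here $\sigma=2\sqrt{1+\kappa+\kappa^2+\kappa t^2}$ lies between $\sqrt{\lambda^2+3}$ and $1+\lambda$. Thus $y_-$ is real and $y_+$ is imaginary throughout the range. The zero of $y_+$ at $t=1$ corresponds to the emission of a very soft phonon, and it is cancelled by the numerator. We find

$$
\boxed{\begin{aligned}\Phi(\kappa)={}&\Big(2+\frac1\kappa\Big)\ln(1+\kappa)-1\\&+\int_0^1\frac{(\sigma-\lambda)^{3/2}(1+\lambda+\sigma)-i(\sigma+\lambda)^{3/2}(1+\lambda-\sigma)}{(1+\kappa t^2)\,\sigma}\,dt .\end{aligned}} \tag{24}
$$

The integrand is smooth. With $\sigma$ as the variable, both parts are incomplete elliptic integrals.

By Eqs. (6) and (17), $g(k,\omega)-g=g\tilde g(F-2)/4\pi$. The complex excitation energy is therefore

$$
\hbar\omega_k=\varepsilon_k+\frac{\tilde g}{4\pi}\,mc^2\sqrt{\frac{\kappa}{1+\kappa}}\;\big[\Phi(\kappa)-2\big]+O(\tilde g^2), \tag{25}
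$$

where $\varepsilon_k=\hbar ck\sqrt{1+\kappa}$ contains the true speed of sound. The real part of Eq. (25) gives the position of the Bragg resonance, and the imaginary part gives its width.

### B. Phonons and free particles

For small $\kappa$, put $p=1-t^2$. Then $1+\lambda-\sigma=\kappa p-\kappa^2(p-p^2/4)+O(\kappa^3)$, and the integrand of Eq. (24) is

$$
2-\kappa\Big(2+\frac p2\Big)+\kappa^2\Big(2+\frac p2-\frac{7p^2}{8}\Big)-\frac{3\sqrt3\,i}{2}\Big[\kappa p+\kappa^2\Big(\frac{5p^2}{4}-p\Big)\Big]+O(\kappa^3).
$$

The averages of $p$ and $p^2$ over $t$ are $2/3$ and $8/15$. The terms outside the integral contribute $\frac32\kappa-\frac23\kappa^2$. Hence

$$
\Phi=2-\Big(\frac56+i\sqrt3\Big)\kappa+\frac65\kappa^2+O(\kappa^3), \tag{26}
$$

and the phonon branch is

$$
\omega_k=ck+\frac{\hbar^2k^3}{8m^2c}\Big[1-\frac{5\tilde g}{24\pi}-i\,\frac{\sqrt3\,\tilde g}{4\pi}\Big]+\cdots . \tag{27}
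$$

The imaginary part is $-\sqrt3\,ck^3/32\pi n$, in agreement with Eq. (22) of Ref. [12].

The real part shows that fluctuations reduce the curvature of the branch, and that no term in $k^3\ln k$ appears at this order. The factor $1-5\tilde g/24\pi$ differs from the static factor $1-\tilde g/6\pi$. A static energy functional therefore gives the wrong dispersion if it is used as a dynamical equation, even for phonons.

For large $\kappa$ we have $\sigma\simeq2\kappa$ and $1+\lambda-\sigma\simeq1-t^2$. The real part of the integrand is $O(1/\kappa)$, and the imaginary part approaches $-4\sqrt\kappa\,(1-t^2)/(1+\kappa t^2)$. Thus

$$
\Phi=2\ln\kappa-1-2\pi i+O(\kappa^{-1/2}). \tag{28}
$$

This limit can be checked independently. A fast atom scatters from atoms at rest with relative energy $\hbar^2k^2/4m$. Its excitation energy should be

$$
\frac{\hbar^2k^2}{2m}+2n\,T_{\rm 2b}\Big(\frac{\hbar^2k^2}{4m}\Big)-\mu .
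$$

Expanding this with Eqs. (3) and (6) gives exactly Eqs. (25) and (28), including the constant and the imaginary part.

Equations (26) and (28) also show that the shift from the Bogoliubov spectrum changes sign. It is negative for phonons and positive for fast particles.

### C. The two-quasiparticle continuum

Away from the resonance, the dynamic structure factor $-\mathrm{Im}\,\chi/\pi$ is determined by the part of Eq. (18) in which $y_+^2<0$.

This part is elementary when $k\to0$ at fixed $\omega$. In that limit $\sigma=\sqrt{\omega^2+4}$. With $t_1^2=4/(\sigma+2)$ we have

$$
y_+^2=\omega^2(t^2-t_1^2),\qquad h+\sigma=(\sigma-2)(1-2t^2/t_1^2).
$$

The substitution $t=t_1\cos\vartheta$ then gives

$$
\mathrm{Im}\,F(0,\omega)=-\frac{\pi}{4}\,\frac{\big(\sqrt{\omega^2+4}-2\big)^2}{\omega\sqrt{\omega^2+4}} . \tag{29}
$$

Here $\vartheta$ is the angle between the emitted pair and $\mathbf k$. The amplitude is proportional to $\cos2\vartheta$ and has no isotropic part. This provides a further check, because the scale invariance of the classical 2D theory [20] forbids the creation of pairs by a uniform dilation at this order.

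## VI. Inhomogeneous gases

We can now build the correction into the GPE. Let $\psi=\sqrt\rho\,e^{i\phi}$ describe the total density and the flow required by continuity. Let $\mathcal K$ be the retarded kernel whose Fourier transform is

$$
\mathcal K(k,\omega)=\frac{g\tilde g}{4\pi}\big[F(k,\omega)-2\big],
$$

evaluated at a reference density $n$. We replace Eq. (1) by

$$
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+\mu_h(|\psi|^2)+\frac{2n}{|\psi|}\,\mathcal K*\big(|\psi|-\sqrt n\big)\Big]\psi , \tag{30}
$$

where $*$ denotes convolution in space and time. This equation has three properties.

First, for a uniform stationary gas the new term vanishes. The best available equation of state, that of Ref. [8], may therefore be used for $\mu_h$.

Second, for weak modulations about $n$ the new term reduces to $\mathcal K*\delta\rho$. Equation (30) then reproduces the many-body density response through next-to-leading order, at every $k$ and $\omega$ covered by Eq. (17).

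Third, Eq. (22) gives $2n\mathcal K(k,0)\simeq-(\tilde g/6\pi)\hbar^2k^2/2m$ at small $k$. To this order the coefficient does not depend on the reference density. For slowly varying static profiles of any amplitude, Eq. (30) therefore reduces to the equation of Ref. [10].

When a modulation is both large and rapid, as in a vortex core, Eq. (30) is only an interpolation between these limits.

## VII. Discussion and conclusions

We have obtained the effective interaction of a two dimensional condensate through next-to-leading order as a function of both wave number and frequency. Earlier equations correspond to the following approximations to $F$.

| Description | $F(k,\omega)$ |
|---|---|
| Local GPE with $\mu_h=nT_{\rm 2b}(-\mu_h)$ [4] | $1$ |
| Local GPE with the corrected equation of state [6–8] | $2$ |
| Static gradient correction [10] | $2-\frac23\kappa$ |
| Present work | Eq. (18) |

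An equation with finitely many derivatives can only produce a rational $F$. It therefore misses the $|k|^3$ term in Eq. (22) and the logarithms in Eqs. (23) and (28). These errors are of relative order $\tilde g$, the same order as the first correction to the equation of state. Higher orders in the uniform equation of state cannot remove them.

Our derivation is a loop expansion. The integrals have been treated exactly, but the size of the remainder follows from power counting and is not a rigorous bound. We have not gone beyond Ref. [8] for the uniform equation of state, and thermal excitations have been excluded.

Within these limits the results have no adjustable parameters once $c$ and $n$ are known. Equation (20) predicts the density modulation produced by a weak optical lattice of any period. Equation (25) predicts the position and width of the Bragg line across the crossover from phonons to free particles.
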